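\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,geometry,bm}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\B}{{\bm B}}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\newtheorem*{theoremCB}{The Canonical Barrier}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\title{A spectral Blaschke--Lebesgue theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
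A convex body in the sphere $\S^{n-1}$ has constant width $\pi/2$ exactly when it spans a self-dual cone. We prove, for every $n$, that the regular simplex with edge length $\pi/2$ is the unique maximizer of the first Dirichlet eigenvalue among these bodies, and even among all convex bodies of minimal width at least $\pi/2$. This solves the spectral forms of the Blaschke--Lebesgue problem and of P\'al's problem for this width in all dimensions.

The proof rests on a new sharp inequality for an arbitrary pair of cones with non-negative scalar products. It bounds the trace norm of the scalar product with respect to the Cheng--Yau metrics of the two cones. As an application, we obtain a Hopf lemma with the optimal exponent for a class of $\lambda$-convex bodies in $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

For $\lambda>0$, the \emph{$\lambda$-dual} $X^\lambda$ of a set $X\subset\R^n$ is the intersection of the closed balls of radius $1/\lambda$ centered at the points of $X$. Convex bodies of this form are called \emph{$\lambda$-convex}, and those with $K=K^\lambda$ are the bodies of \emph{constant width} $1/\lambda$. Intersections of congruent balls define a similar duality on the unit sphere $\S^{n-1}$. For balls of radius $\pi/2$ it is the spherical polarity
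\[
K^*=\{y\in\S^{n-1} : \langle x,y\rangle\ge0 \text{ for all } x\in K\},
\]
and $K$ has constant width $\pi/2$ if and only if $K=K^*$.

In these classes the classical extremal problems can be reversed: one looks for the body that is farthest from a ball. Drach and Tatarko proved that the lens has the largest mean width among $\lambda$-convex bodies of given inradius, and deduced by duality the corresponding statement for the spindle and the circumradius \cite{DT1}. They later solved the reverse isoperimetric problem for $\lambda$-convex bodies in all dimensions \cite{DT2}. For self-dual bodies, lenses and spindles are no longer admissible, and much less is known. The \emph{Blaschke--Lebesgue problem} asks for the body of constant width with the least volume. The answer is the Reuleaux triangle in $\R^2$, and also in $\S^2$ for widths up to $\pi/2$ \cite{Le, Be2}. Bounds in $\R^3$ and in high dimensions can be found in \cite{Ji, ABNPR, HPS}. The width $\pi/2$ is special because there is a natural candidate in every dimension, namely the regular spherical simplex
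\[
T=\S^{n-1}\cap\R^n_+
\]
with edge length $\pi/2$. K.~Bezdek conjectured that $T$ has the least volume, see \cite[Conjecture 1.6]{Be1} and \cite[Conjecture 2.17]{Be2}.

We study the spectral form of this problem, in which one maximizes the first Dirichlet eigenvalue $\Lambda(K)$ of the Laplacian. This reverses the Faber--Krahn inequality. Henrot and Lucardesi \cite{HL} proved that the Reuleaux triangle has the largest Cheeger constant among planar bodies of given constant width, and conjectured the same for $\Lambda$; see \cite{Bo} for related problems. One can also prescribe only the \emph{minimal width}, as in P\'al's problem. On the sphere, the minimal width $w(K)$ is the least angle of a lune containing $K$.

\begin{MainTheorem}[Reverse Faber--Krahn inequality for width $\pi/2$]
\label{Thm:Main}
Let $n\ge2$, and let $K\subset\S^{n-1}$ be a convex body with $w(K)\ge\pi/2$, for instance a body of constant width $\pi/2$. Then
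\begin{equation}
\label{Eq:Main}
\Lambda(K)\le\Lambda(T)=2n(n-1),
\end{equation}
with equality if and only if $K$ is congruent to $T$.
\end{MainTheorem}

We know of no earlier determination of the maximizer of $\Lambda$ under a width constraint in a space of dimension three or more. The sharp lower bound for the inradius \cite{Be2} gives only $\Lambda(K)=O(n^3)$.

Theorem~\ref{Thm:Main} also has a probabilistic meaning. Write $\Lambda(K)=\alpha(\alpha+n-2)$ with $\alpha>0$. Brownian motion stays in the cone spanned by $K$ up to time $t$ with probability of order $t^{-\alpha/2}$ \cite{BS}. The condition $w(K)\ge\pi/2$ says that the inner normals of this cone have non-negative scalar products. If the cone has $m$ facets, Slepian's lemma \cite{Sl} therefore gives $\alpha\le m$, which is \eqref{Eq:Main} when $K$ is a simplex. Theorem~\ref{Thm:Main} says that $\alpha\le n$, whatever the number of facets.

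The first eigenfunction of $T$ is the product $x_1\cdots x_n$, and the proof needs a replacement for this product in a general cone. Every proper convex cone $C\subset\R^n$ carries a unique convex solution $F_C$ of the Monge--Amp\`ere equation $\det D^2F=e^{2F}$ that blows up at the boundary. It is called the \emph{canonical barrier} of $C$, and its Hessian $H_C=D^2F_C$ is the \emph{Cheng--Yau metric}. For $C=\R^n_+$ we have $e^{-F_C}=x_1\cdots x_n$. We will show that $e^{-F_C}$ is subharmonic whenever $C$ contains its dual cone. This follows from the next theorem, in which $\|\cdot\|_1$ denotes the sum of the singular values of a matrix.

\begin{MainTheorem}[Trace norm inequality for canonical barriers]
\label{Thm:Trace}
Let $C,C'\subset\R^n$ be proper cones such that $\langle x,x'\rangle\ge0$ for all $x\in C$ and $x'\in C'$. Then
\begin{equation}
\label{Eq:Trace}
\big\|H_C(x)^{-1/2}H_{C'}(x')^{-1/2}\big\|_1\le\langle x,x'\rangle
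\qquad\text{for all}\quad x\in\inte C,\ x'\in\inte C'.
\end{equation}
Moreover, if $C=C'$ and equality holds at a pair $(x,x)$, then $H_C(x)$ commutes with each of its directional derivatives $\partial_vH_C(x)$, $v\in\R^n$.
\end{MainTheorem}

Inequality \eqref{Eq:Trace} is sharp for every $C$: equality holds if $C'$ is the dual cone of $C$ and $x'=-\nabla F_C(x)$. For $C=C'=\R^n_+$ it is an identity. If the sum of the singular values is replaced by $n$ times their geometric mean, one gets a known consequence of the comparison principle for the Monge--Amp\`ere equation, a real form of Yau's Schwarz lemma for volumes (see \cite{Ya, Fo}). That weaker inequality gives no upper bound for the Laplacian of the barrier.

To prove \eqref{Eq:Trace}, we differentiate the Monge--Amp\`ere equation twice, as in Calabi's work on affine spheres \cite{Ca}, and apply a maximum principle in which the two points move in opposite directions. The latter device is familiar from the work of Ishii and Lions \cite{IL} and of Andrews and Clutterbuck \cite{AC}.

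Cones that contain their duals occur as tangent cones of Euclidean $\lambda$-convex bodies. In this way Theorem~\ref{Thm:Main} controls the boundary decay of Green's functions and first eigenfunctions of such bodies, however many spheres meet at a vertex.

\begin{MainTheorem}[Hopf lemma for $\lambda$-convex bodies]
\label{Thm:Hopf}
Let $n\ge2$ and $\lambda>0$. Let $K=X^\lambda$, where $X\subset\R^n$ is a non-empty compact set with $\diam X\le\sqrt2/\lambda$, and let $u$ be a positive superharmonic function on $\inte K$. Then for all $p\in\partial K$, $z\in\inte K$ and $\eps>0$ there is $c>0$ such that
\[
u\big(p+t(z-p)\big)\ge c\,t^{n+\eps}\qquad\text{for all}\quad t\in(0,1].
\]
The exponent $n$ cannot be decreased, and the constant $\sqrt2$ cannot be increased.
\end{MainTheorem}

Our results concern the eigenvalue at the width $\pi/2$. We do not prove Bezdek's conjecture on the volume, and the method does not identify the extremal bodies for other widths or in $\R^n$.

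Section~\ref{Sec:Prelim} collects the facts that we use. In Section~\ref{Sec:Main} we deduce Theorem~\ref{Thm:Main} from Theorem~\ref{Thm:Trace}, which is proved in Section~\ref{Sec:Trace}. Section~\ref{Sec:Hopf} contains the proof of Theorem~\ref{Thm:Hopf}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Cones and spherical convex bodies.}
A \emph{proper cone} is a closed convex cone $C\subset\R^n$ that has interior points and contains no line. Its dual cone
\[
C^*=\{y\in\R^n:\langle x,y\rangle\ge0\text{ for all }x\in C\}
\]
is also proper, and $C^{**}=C$. A \emph{convex body} in $\S^{n-1}$ is a set $K=C\cap\S^{n-1}$ with $C$ a proper cone. Then $K^*=C^*\cap\S^{n-1}$.

The hemispheres containing $K$ are those centered at points of $K^*$. Two hemispheres with centers at distance $\theta$ intersect in a lune of angle $\pi-\theta$. Hence $w(K)=\pi-\diam K^*$, and
\begin{equation}
\label{Eq:Width}
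w(K)\ge\frac\pi2
\iff \langle y,y'\rangle\ge0\ \text{ for all } y,y'\in C^*
\iff C^*\subseteq C .
\end{equation}

For a set $\Omega\subset\S^{n-1}$ with interior points, the first Dirichlet eigenvalue is
\[
\Lambda(\Omega)=\inf_\varphi\frac{\int|\nabla\varphi|^2}{\int\varphi^2},
\]
where $\varphi$ runs over the non-zero Lipschitz functions with compact support in the interior of $\Omega$. Enlarging $\Omega$ does not increase $\Lambda(\Omega)$.

If $h$ is a smooth function that is homogeneous of degree $\alpha$, then at the points of $\S^{n-1}$
\begin{equation}
\label{Eq:Polar}
\Delta h=\Delta_{\S}h+\alpha(\alpha+n-2)h,
\end{equation}
where $\Delta_\S$ is the spherical Laplacian. The function $x_1\cdots x_n$ is harmonic, positive inside $\R^n_+$, and zero on its boundary. Thus $\Lambda(T)=2n(n-1)$.

\subsection{Canonical barriers.}
In the following theorem, the existence and uniqueness go back to Cheng and Yau \cite{CY}. For the statement in this form we refer to Hildebrand \cite{Hi} and Fox \cite{Fo}.

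\begin{theoremCB}
For every proper cone $C\subset\R^n$ there is a unique smooth function $F=F_C$ on $\inte C$ with positive definite Hessian $H=H_C$ such that
\begin{equation}
\label{Eq:MA}
\log\det H=2F
\end{equation}
and $F(x)\to+\infty$ as $x$ tends to any point of $\partial C$. It has the following properties.
\begin{enumerate}
\item[(a)] $F(tx)=F(x)-n\log t$ for all $t>0$.
\item[(b)] If $x\in\inte C$ and $\langle H(x)v,v\rangle\le1$, then $x\pm v\in C$.
\item[(c)] The map $x\mapsto x^*:=-\nabla F_C(x)$ is a diffeomorphism of $\inte C$ onto $\inte C^*$. Its inverse is $-\nabla F_{C^*}$, and $F_{C^*}(x^*)=-F_C(x)$.
\end{enumerate}
\end{theoremCB}

Property (b) is the inclusion of the Dikin ellipsoid. It holds for every self-concordant barrier \cite[Theorem 2.1.1]{NN}, and $F_C$ is such a barrier by \cite[Theorem 1.4]{Fo} and \cite{Hi}. Differentiating (a) and (c), we get
\begin{equation}
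\label{Eq:Euler}
H(x)x=-\nabla F(x),\qquad \langle H(x)x,x\rangle=n,\qquad H_{C^*}(x^*)=H_C(x)^{-1}.
\end{equation}

\subsection{The trace norm.}
For a real $n\times n$ matrix $Z$,
\begin{equation}
\label{Eq:Nuclear}
\|Z\|_1=\tr\big((Z^\top Z)^{1/2}\big)=\max_{O\in O(n)}\tr(OZ).
\end{equation}
This norm does not change if $Z$ is multiplied by an orthogonal matrix on either side. It is a smooth function on the set of invertible matrices, and it equals $\tr Z$ if $Z$ is positive definite.

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Main}

Let $K=C\cap\S^{n-1}$, and put $F=F_C$. By \eqref{Eq:Width}, Theorem~\ref{Thm:Trace} applies with both cones equal to $C^*$. At a pair of equal points it gives
\begin{equation}
\label{Eq:Diagonal}
\tr\big(H_{C^*}(y)^{-1}\big)\le|y|^2\qquad\text{for all}\quad y\in\inte C^*.
\end{equation}
For $y=x^*$ this reads $\Delta F(x)\le|\nabla F(x)|^2$, by \eqref{Eq:Euler}. Hence the function $h=e^{-F}$ satisfies
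\begin{equation}
\label{Eq:Sub}
\Delta h=h\big(|\nabla F|^2-\Delta F\big)\ge0\qquad\text{in}\quad\inte C.
\end{equation}
It is positive and homogeneous of degree $n$, and it extends continuously by zero to $\partial C$.

Put $\Lambda_0=2n(n-1)$. By \eqref{Eq:Polar}, we have $-\Delta_\S h=\Lambda_0h-\Delta h$ in the interior of $K$. For $\eps>0$, the function $h_\eps=\max\{h-\eps,0\}$ on $K$ is Lipschitz and has compact support in the interior of $K$. Integrating by parts on the sphere, we obtain
\[
\Lambda(K)\int_K h_\eps^2\le\int_K|\nabla h_\eps|^2=\int_K\langle\nabla h,\nabla h_\eps\rangle
=\Lambda_0\int_K h\,h_\eps-\int_K h_\eps\,\Delta h .
\]
By \eqref{Eq:Sub} and monotone convergence, the limit as $\eps\to0$ is
\begin{equation}
\label{Eq:Deficit}
\big(\Lambda_0-\Lambda(K)\big)\int_K h^2\ge\int_K h\,\Delta h\ge0 .
\end{equation}
This proves \eqref{Eq:Main}.

If $\Lambda(K)=\Lambda_0$, then \eqref{Eq:Sub}, \eqref{Eq:Deficit} and homogeneity show that $h$ is harmonic in $\inte C$. The equality case is therefore a consequence of the next lemma.

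\begin{lemma}
\label{Lem:Rigid}
Let $C$ be a proper cone with $C^*\subseteq C$. If $h=e^{-F_C}$ is harmonic in $\inte C$, then $C$ is the image of $\R^n_+$ under an orthogonal map.
\end{lemma}

\subsection{Proof of Lemma~\ref{Lem:Rigid}}
Write $\Phi=F_{C^*}$ and $H=H_{C^*}$. Since $x\mapsto x^*$ is onto $\inte C^*$, equality holds in \eqref{Eq:Diagonal} for every $y$. By the second part of Theorem~\ref{Thm:Trace},
\begin{equation}
\label{Eq:Commute}
H\,\partial_vH=\partial_vH\,H\qquad\text{in}\quad\inte C^*,\quad\text{for all}\quad v\in\R^n .
\end{equation}

Choose a point at which the number of distinct eigenvalues of $H$ is maximal. In a small ball $U$ around this point the multiplicities of the eigenvalues are constant. The orthogonal projection onto each eigenspace is then given on $U$ by
\[
E=\frac1{2\pi i}\oint(\zeta I-H)^{-1}\,d\zeta,
\]
where the integral is taken over a fixed small circle. By \eqref{Eq:Commute},
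\[
\partial_vE=\frac1{2\pi i}\oint(\zeta I-H)^{-1}\,\partial_vH\,(\zeta I-H)^{-1}\,d\zeta
=\frac1{2\pi i}\left(\oint(\zeta I-H)^{-2}\,d\zeta\right)\partial_vH=0 .
\]
So the eigenspaces are constant, and there are orthonormal coordinates in which $H$ is diagonal throughout $U$. After replacing $U$ by a smaller ball and changing the signs of some coordinates, we may assume that $U\subset\inte\R^n_+$.

We denote partial derivatives by subscripts. Since $\Phi_{ij}=0$ on $U$ for $i\ne j$, the function $\Phi_i$ depends only on $y_i$. The first identity in \eqref{Eq:Euler} becomes $y_i\Phi_{ii}+\Phi_i=0$, so $y_i\Phi_i$ is a constant $-c_i$. Thus $\Phi=c_0-\sum_ic_i\log y_i$ on $U$, and \eqref{Eq:MA} takes the form
\[
\prod_{i=1}^nc_i\,y_i^{-2}=e^{2c_0}\prod_{i=1}^ny_i^{-2c_i}.
\]
This forces $c_1=\dots=c_n=1$ and $c_0=0$.

For $y\in U$ and $x=-\nabla\Phi(y)=(1/y_1,\dots,1/y_n)$, property (c) now gives $h(x)=e^{\Phi(y)}=x_1\cdots x_n$. These points $x$ fill an open subset of $\inte C\cap\inte\R^n_+$. Both $h$ and $x_1\cdots x_n$ are harmonic, and hence real analytic, so they coincide on the connected set $\inte C$. As $h>0$, this set does not meet the coordinate hyperplanes. Therefore $C\subseteq\R^n_+$. Passing to the dual cones, we get $\R^n_+\subseteq C^*\subseteq C$, and so $C=\R^n_+$. \qed

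\section{Proof of Theorem~\ref{Thm:Trace}}\label{Sec:Trace}

We write $F,H$ and $F',H'$ for the canonical barriers of $C$ and $C'$ and their Hessians. In this section a prime never denotes a derivative. On $\inte C\times\inte C'$ consider the smooth positive functions
\[
N(x,x')=\big\|H(x)^{-1/2}H'(x')^{-1/2}\big\|_1,\qquad b(x,x')=\langle x,x'\rangle .
\]
We have to show that $N\le b$.

A \emph{frame} at $x$ is a matrix $M$ with $M^\top H(x)M=I$. Equivalently, $M=H(x)^{-1/2}O$ with $O$ orthogonal. Frames at $x'$ are defined in the same way, using $H'$. For any frames $M$ at $x$ and $M'$ at $x'$,
\begin{equation}
\label{Eq:Frames}
N(x,x')=\|M^\top M'\|_1 .
\end{equation}

\begin{definition}[Adapted frames]
Frames $M$ at $x$ and $M'$ at $x'$ are \emph{adapted} if $D=M^\top M'$ is a diagonal matrix with positive diagonal entries $d_1,\dots,d_n$.
\end{definition}

Adapted frames exist at every pair $(x,x')$, by the singular value decomposition. Fix such frames, and let $v_k$ and $v_k'$ be the columns of $M$ and $M'$. Then
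\[
\langle v_k,v_k'\rangle=d_k,\qquad N(x,x')=d_1+\dots+d_n .
\]
For a smooth function $\Psi$ of two points, we define the following numbers at the given pair $(x,x')$:
\[
\partial_k\Psi=\frac d{dt}\Big|_{t=0}\Psi(x+tv_k,\,x'-tv_k'),\qquad
\cL\Psi=\sum_{k=1}^n\frac{d^2}{dt^2}\Big|_{t=0}\Psi(x+tv_k,\,x'-tv_k').
\]
At a local maximum of $\Psi$ we have $\partial_k\Psi=0$ and $\cL\Psi\le0$. The reason for moving the points in opposite directions is the identity
\begin{equation}
\label{Eq:Lb}
\cL b=-2\sum_{k=1}^n d_k=-2N .
\end{equation}

\begin{lemma}
\label{Lem:Key}
At every pair $(x,x')$ and for every choice of adapted frames,
\begin{equation}
\label{Eq:LN}
\cL N\ge-2N .
\end{equation}
If equality holds, then $D$ commutes with each of the matrices $A_k=M^\top\,\partial_{v_k}H(x)\,M$.
\end{lemma}

We prove this lemma in the next subsection, and first derive the theorem from it.

By property (b), we have $x\pm v_k\in C$ and $x'\pm v_k'\in C'$. The hypothesis on the two cones then gives
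\[
0\le\langle x+v_k,x'-v_k'\rangle+\langle x-v_k,x'+v_k'\rangle=2(b-d_k),
\]
and also $|\langle v_k,x'\rangle|\le b$ and $|\langle x,v_k'\rangle|\le b$. Therefore, at every pair,
\begin{equation}
\label{Eq:Apriori}
N\le nb,\qquad |\partial_k\log b|\le2 .
\end{equation}

The supremum of $N/b$ is thus finite, but it need not be attained, so we introduce a penalty. Fix $a\in\inte C^*$, and put
\[
\chi(x)=\log\langle x,a\rangle+\frac1nF(x).
\]
By property (a), this function is homogeneous of degree $0$. The base $\{x\in C:\langle x,a\rangle=1\}$ is compact, and $\chi\to+\infty$ at its relative boundary. In particular, $\chi$ is bounded below. Property (b), the Cauchy--Schwarz inequality and \eqref{Eq:Euler} give
\[
|\langle v_k,a\rangle|\le\langle x,a\rangle,\qquad
|\langle\nabla F(x),v_k\rangle|=|\langle H(x)x,v_k\rangle|\le\sqrt n .
\]
Furthermore, $\langle H(x)v_k,v_k\rangle=1$, and the first term of $\chi$ is concave. Define $\chi'$ on $\inte C'$ in the same way, and let $\Xi(x,x')=\chi(x)+\chi'(x')$. The preceding bounds show that
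\begin{equation}
\label{Eq:Penalty}
|\partial_k\Xi|\le4,\qquad\cL\,\Xi\le2 .
\end{equation}

For $0<\eps\le1$, consider
\[
\Psi_\eps=\log N-\log b-\eps\,\Xi .
\]
Since $H$ and $H'$ are homogeneous of degree $-2$, this function does not change when $x$ or $x'$ is multiplied by a positive number. By \eqref{Eq:Apriori}, it tends to $-\infty$ at the boundary of the product of the two bases. Hence it attains its maximum at some pair $(x_\eps,x_\eps')$.

Choose adapted frames at this pair. There we have $\partial_k\log N=\partial_k\log b+\eps\,\partial_k\Xi$. By \eqref{Eq:Apriori} and \eqref{Eq:Penalty},
\[
(\partial_k\log N)^2-(\partial_k\log b)^2\le16\eps+16\eps^2\le32\eps .
\]
Together with \eqref{Eq:Lb} and \eqref{Eq:LN}, this yields
\begin{align*}
0\ge\cL\Psi_\eps
&=\frac{\cL N}N-\frac{\cL b}b-\sum_{k=1}^n\Big((\partial_k\log N)^2-(\partial_k\log b)^2\Big)-\eps\,\cL\,\Xi\\
&\ge-2+\frac{2N}b-(32n+2)\eps .
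\end{align*}
Thus $N/b\le1+(16n+1)\eps$ at $(x_\eps,x'_\eps)$. For an arbitrary pair $(x,x')$, the inequality $\Psi_\eps(x,x')\le\Psi_\eps(x_\eps,x_\eps')$ now gives
\[
\log\frac{N(x,x')}{b(x,x')}\le\log\big(1+(16n+1)\eps\big)+\eps\big(\Xi(x,x')-\inf\Xi\big).
\]
Letting $\eps\to0$, we obtain \eqref{Eq:Trace}.

Suppose now that $C=C'$ and $N=b$ at $(x,x)$. Write $H=H(x)$, and choose an orthogonal matrix $O$ such that $O^\top H^{-1}O$ is diagonal. The frames $M=M'=H^{-1/2}O$ are adapted. Since $N-b$ has a maximum at $(x,x)$, we have $\cL N\le\cL b=-2N$, and so equality holds in \eqref{Eq:LN}. By Lemma~\ref{Lem:Key}, the matrices
\[
D=O^\top H^{-1}O\qquad\text{and}\qquad A_k=O^\top H^{-1/2}\,(\partial_{v_k}H)\,H^{-1/2}O
\]
commute. Hence $H$ commutes with $\partial_{v_k}H$. The vectors $v_k$ form a basis of $\R^n$, so this proves the second part of Theorem~\ref{Thm:Trace}.

\subsection{Proof of Lemma~\ref{Lem:Key}}
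Let $f(\xi)=F(x+M\xi)$ for $\xi$ near $0$. Then $D^2f(0)=I$, and by \eqref{Eq:MA} the function $\log\det D^2f-2f$ is constant. Differentiating it in $\xi_i$ and $\xi_j$ at $\xi=0$, we get
\[
\sum_kf_{ijkk}-\sum_{k,l}f_{ikl}f_{jkl}=2\delta_{ij}.
\]
The matrix $A_k$ has entries $f_{ijk}(0)$. Let $B_k$ be the matrix with entries $f_{ijkk}(0)$. Define $A_k'$ and $B_k'$ in the same way from the function $F'(x'+M'\xi)$. All these matrices are symmetric, and the last identity says that
\begin{equation}
\label{Eq:Calabi}
\sum_kB_k=2I+\sum_kA_k^2,\qquad\sum_kB_k'=2I+\sum_k(A_k')^2 .
\end{equation}

For small $t$, put
\begin{align*}
G_k(t)&=M^\top H(x+tv_k)M=I+tA_k+\frac{t^2}2B_k+O(t^3),\\
G_k'(t)&=(M')^\top H'(x'-tv_k')M'=I-tA_k'+\frac{t^2}2B_k'+O(t^3).
\end{align*}
Then $MG_k(t)^{-1/2}$ is a frame at $x+tv_k$, and $M'G_k'(t)^{-1/2}$ is a frame at $x'-tv_k'$. By \eqref{Eq:Frames} and \eqref{Eq:Nuclear},
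\begin{equation}
\label{Eq:Touch}
N(x+tv_k,x'-tv_k')=\|Z_k(t)\|_1\ge\tr Z_k(t),\qquad\text{where}\quad Z_k(t)=G_k(t)^{-1/2}\,D\,G_k'(t)^{-1/2}.
\end{equation}
Equality holds at $t=0$. Hence the second derivative of the left-hand side at $t=0$ is at least that of $\tr Z_k(t)$.

The binomial series gives
\begin{align*}
G_k(t)^{-1/2}&=I-\frac t2A_k+t^2\Big(\frac38A_k^2-\frac14B_k\Big)+O(t^3),\\
G_k'(t)^{-1/2}&=I+\frac t2A_k'+t^2\Big(\frac38(A_k')^2-\frac14B_k'\Big)+O(t^3).
\end{align*}
Consequently,
\[
\frac{d^2}{dt^2}\Big|_{t=0}\tr Z_k(t)
=\tr\Big(D\Big(\frac34A_k^2+\frac34(A_k')^2-\frac12B_k-\frac12B_k'-\frac12A_k'A_k\Big)\Big).
\]
Taking transposes shows that $\tr(DA_k'A_k)=\tr(DA_kA_k')$. We sum over $k$ and use \eqref{Eq:Calabi} to obtain
\begin{equation}
\label{Eq:Square}
\cL N\ge\sum_{k=1}^n\frac{d^2}{dt^2}\Big|_{t=0}\tr Z_k(t)
=-2\tr D+\frac14\sum_{k=1}^n\tr\big(D\,(A_k-A_k')^2\big).
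\end{equation}
Since $D$ is positive definite and $A_k-A'_k$ is symmetric, the last sum is non-negative. As $\tr D=N$, this proves \eqref{Eq:LN}.

Assume that equality holds in \eqref{Eq:LN}. Then \eqref{Eq:Touch} and \eqref{Eq:Square} show that, for each $k$,
\begin{equation}
\label{Eq:Contact}
A_k=A_k'\qquad\text{and}\qquad\|Z_k(t)\|_1-\tr Z_k(t)=O(t^3).
\end{equation}
Hence $Z_k(t)=D+tW+O(t^2)$, where $W=\frac12(DA_k-A_kD)$ is skew-symmetric. In particular, $\tr(WD)=0$. For a fixed $s>0$, we insert the orthogonal matrix $e^{-stW}$ into \eqref{Eq:Nuclear} and get
\[
\|Z_k(t)\|_1-\tr Z_k(t)\ge\tr\big((e^{-stW}-I)Z_k(t)\big)
=t^2\Big(s\tr(W^\top W)+\frac{s^2}2\tr(W^2D)\Big)+O(t^3).
\]
If $W\ne0$, the coefficient of $t^2$ is positive for small $s$, which contradicts \eqref{Eq:Contact}. Thus $DA_k=A_kD$. \qed

\section{Proof of Theorem~\ref{Thm:Hopf}}\label{Sec:Hopf}

We may assume that $\lambda=1$ and $p=0$. Then $X$ lies in the closed unit ball $\B$. The compact set $X_0=X\cap\S^{n-1}$ is not empty, because $0$ is a boundary point of $K$. Put
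\[
C=\{v\in\R^n:\langle v,x\rangle\ge0\text{ for all }x\in X_0\}.
\]
For $x\in X_0$, the ball $x+\B$ lies in the half-space $\{v:\langle v,x\rangle\ge0\}$. Hence $K\subseteq C$ and $z\in\inte C$. The cone $C$ may contain a line, so Theorem~\ref{Thm:Main} does not apply to it directly.

\begin{lemma}
\label{Lem:Tangent}
We have $\Lambda(C\cap\S^{n-1})\le2n(n-1)$. Moreover, for every compact set $\Sigma\subset\inte C\cap\S^{n-1}$ there is $r>0$ such that $tv\in\inte K$ for all $v\in\Sigma$ and $t\in(0,r]$.
\end{lemma}

Assume the lemma for the moment. The set $\inte C\cap\S^{n-1}$ is open and connected, so it can be exhausted by smooth connected domains with compact closure in it. A sufficiently large such domain $\omega$ contains $z/|z|$ and satisfies
\[
\Lambda(\omega)=\beta(\beta+n-2)\qquad\text{with}\quad0<\beta\le n+\eps .
\]
Let $\varphi$ be a positive first eigenfunction of $\omega$, and let $r$ be given by the lemma for $\Sigma=\overline\omega$. By \eqref{Eq:Polar}, the function $\psi(v)=|v|^\beta\varphi(v/|v|)$ is harmonic in
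\[
\Gamma=\{tv:v\in\omega,\ 0<t<r\}\subset\inte K .
\]
It is continuous on $\overline\Gamma$ and vanishes on $\partial\Gamma\setminus r\omega$.

The function $u$ is positive and lower semicontinuous, so it has a positive lower bound on every compact subset of $\inte K$. In particular, $u\ge c_1\psi$ on $r\overline\omega$ for some $c_1>0$. By the minimum principle, $u\ge c_1\psi$ in $\Gamma$. This gives $u(tz)\ge c\,t^{n+\eps}$ for all $t\in(0,1]$ with $t|z|<r$. The remaining points $tz$ form a compact subset of $\inte K$, so the same bound holds for them after decreasing $c$.

To prove sharpness, let $X$ be the standard basis $\{e_1,\dots,e_n\}$. Then $\diam X=\sqrt2$, the body $K$ lies in $\R^n_+$, and $0\in\partial K$. The function $u=x_1\cdots x_n$ is positive and harmonic in $\inte K$, and $u(tz)=t^nu(z)$. So the exponent $n$ cannot be decreased.

Next, let $X$ consist of the unit vectors in the directions $e_i-\delta(e_1+\dots+e_n)$, where $\delta>0$ is small. Then $\diam X\to\sqrt2$ as $\delta\to0$, and $K$ is a convex body with $0\in\partial K$. The cone $C$ is simplicial, and $C\setminus\{0\}\subset\inte\R^n_+$. Therefore $\Lambda(C\cap\S^{n-1})>2n(n-1)$. By \eqref{Eq:Polar}, there is a positive harmonic function in $\inte C\supset\inte K$ that is homogeneous of degree larger than $n$. So the constant $\sqrt2$ cannot be increased.

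\subsection{Proof of Lemma~\ref{Lem:Tangent}}
Since $\diam X\le\sqrt2$, any two vectors in $X_0$ have a non-negative scalar product. The same holds in the closed convex cone $P$ generated by $X_0$. Thus $P$ contains no line, and it is a proper cone in its linear span $V$.

Let $Q$ be an orthant of $V^\perp$, with $Q=\{0\}$ if $V=\R^n$. Then $P+Q$ is a proper cone in $\R^n$ in which all scalar products are non-negative. Its dual cone $C_0$ is proper and satisfies
\[
C_0^*\subseteq C_0\subseteq C .
\]
By \eqref{Eq:Width} and Theorem~\ref{Thm:Main}, we get $\Lambda(C\cap\S^{n-1})\le\Lambda(C_0\cap\S^{n-1})\le2n(n-1)$.

For the second assertion, note that $\langle v,x\rangle>0$ for all $v\in\Sigma$ and $x\in X_0$. By compactness, there is $\eta>0$ such that every pair $(v,x)\in\Sigma\times X$ satisfies $\langle v,x\rangle\ge\eta$ or $|x|\le1-\eta$. In both cases $|tv-x|<1$ for $0<t\le\eta/2$. Since $X$ is compact, it follows that $tv\in\inte K$, and we can take $r=\eta/2$. \qed

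\end{document}
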